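\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ehk}{e_{\mathrm{HK}}}

\title{Hilbert--Kunz multiplicities of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By computing multiplication maps of theta functions, we find over every prime field $\bF_p$ a smooth projectively normal surface with irrational Hilbert--Kunz multiplicity and a smooth projectively normal threefold with transcendental Hilbert--Kunz multiplicity. A second method gives a transcendental value for a hypersurface in five variables.
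\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated, positively graded domain of dimension $d$ over a field $R_0$ of characteristic $p>0$, and let $\fm$ be its homogeneous maximal ideal. Throughout, $q$ is a power of $p$, and $J^{[q]}$ is the ideal generated by the $q$th powers of the elements of an ideal $J$. If $J$ is $\fm$-primary, its \emph{Hilbert--Kunz multiplicity} is
$$\ehk(J):=\lim_{q\to\infty}\frac{\ell(R/J^{[q]})}{q^d},$$
and one writes $\ehk(R):=\ehk(\fm)$. For a projective variety $X\subseteq\bP^n$, we denote by $\ehk(X)$ the Hilbert--Kunz multiplicity of its homogeneous coordinate ring. Monsky \cite{Mo} proved that the limit exists and suspected it to be rational. Brenner \cite{B1} and Trivedi \cite{Tri} showed that $\ehk(X)$ is indeed rational when $X$ is a curve. This leaves the problem of whether $\ehk(X)$ is rational, or at least algebraic, for smooth varieties of higher dimension.

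For more general rings and ideals, rationality is known to fail. Brenner \cite{B2} found modules of finite length with irrational multiplicity over cones on quartic surfaces, and deduced that there are local domains with irrational multiplicity. The recent preprint \cite{Ab} constructs primary ideals with irrational multiplicity in cones over abelian surfaces, and obtains from them a three-dimensional weighted homogeneous hypersurface over $\bF_2$ with irrational multiplicity. Transcendental values occur as well. A construction of primary ideals starting from Enriques surfaces is recalled in \cite[Section 7]{As}, where it is transferred to the maximal ideal of a subring. Truong \cite{Tru} proved Monsky's conjecture on the nodal cubic, and used it to give a seven-dimensional hypersurface over $\bF_2$ with transcendental multiplicity. As far as we know, none of these constructions applies to the maximal ideal of the homogeneous coordinate ring of a smooth variety.

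Our main result solves the problem for smooth varieties in the negative, in every characteristic.

\begin{theorem}\label{main}
Let $p$ be any prime.
\begin{enumerate}
\item There is a projectively normal abelian surface $A\subseteq\bP^{16}$ over $\bF_p$ with
$$\ehk(A)=\frac{721242+39304\sqrt2}{77763}.$$
\item There is a smooth projectively normal threefold $X\subseteq\bP^{33}$ over $\bF_p$ such that $\ehk(X)$ is a transcendental number, which does not depend on $p$.
\end{enumerate}
Both coordinate rings are standard graded $F$-pure normal domains with an isolated singularity.
\end{theorem}

By the theorem of Brenner and Trivedi, the dimension in (1) is the smallest possible.

In the last section we use a different method on the same threefold. It gives up normality and the standard grading, but it produces hypersurfaces. This lowers the dimension of the transcendental Hilbert--Kunz example in \cite{Tru} from seven to four, and removes the restriction $p=2$.

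\begin{proposition}\label{hyp}
For every prime $p$ there is an irreducible weighted homogeneous polynomial $\Phi$ such that $\bF_p[x_1,\ldots,x_5]/(\Phi)$ has transcendental Hilbert--Kunz multiplicity.
\end{proposition}

Several ingredients of the proofs come from earlier work. Jiang and Pareschi \cite{JP} showed that multiplication maps on an abelian variety are governed by the ideal sheaf of a point. On complex abelian surfaces this sheaf was studied through semihomogeneous bundles by Rojas \cite{R} and Ito \cite{I}. Lemma \ref{res} below is a characteristic-free instance of their resolutions, and our surface has the numerical invariants of Ito's example of an irrational basepoint-freeness threshold \cite[Corollary 1.4]{I}, which was also found by Li, Song and Wang. Projective bundles over abelian surfaces were used by Cutkosky \cite{C} to exploit the roundness of the ample cone, and by K\"uronya, Lozovanu and Maclean \cite{KLM} to obtain transcendental volume functions.

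\section{A computation of $\ehk$}

Let $E$ be an ordinary elliptic curve over $\bF_p$ with a rational point $t$ of order $2$. For $p=2$ we can take $y^2+xy=x^3+1$ and $t=(0,1)$. For odd $p$ we take a curve with $p-1$ rational points, which exists and is ordinary by \cite[Theorem 4.1]{W}. Put
$$B:=E\times E,\qquad \tau:=(t,t),\qquad A:=B/\langle\tau\rangle,$$
and let $\pi:B\to A$ be the quotient map, which is \'etale of degree $2$. Everything below is defined over $\bF_p$.

We recall some facts from \cite[\S\S16, 20, 21]{Mu}. A line bundle $\cM$ on an abelian variety with $\chi(\cM)\neq0$ has exactly one non-zero cohomology group. Its degree, the \emph{index} of $\cM$, is the number of positive roots of $n\mapsto\chi(\cM\otimes\mathcal{H}^n)$, for any ample $\mathcal{H}$. Pulling back by an isogeny preserves the index and multiplies $\chi$ by the degree. By means of the product polarization, the class of a line bundle on $E^r$ is a Hermitian matrix $M$ over $\mathrm{End}(E)$, and pulling back by a homomorphism $u$ replaces $M$ with $u^\dagger Mu$. If $M$ has integer entries, then $\chi=\det M$, the index is the number of negative eigenvalues of $M$, and the bundle is ample exactly when $M$ is positive definite.

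By the \emph{matrix} of a line bundle on $A$ we mean that of its pullback to $B$, and we only use bundles whose matrices have integer entries. A bundle on $A$ with matrix $M$ thus has $\chi=\frac12\det M$. We write $M>M'$ if $M-M'$ is positive definite, and we identify numbers with scalar matrices.

The projections of $B$ induce homomorphisms $\varphi_1,\varphi_2:A\to E/\langle t\rangle$, and the sum and difference of the coordinates induce $\varphi_\pm:A\to E$. The fibres $D_1,D_2,D_\pm$ of these maps over the origin have matrices
$$\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&2\end{pmatrix},\qquad\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix}.$$

\begin{definition}
We put $\cL_\pm:=\cO_A(2D_1+3D_2+D_\pm)$ and $\cN_{a,b}:=\cL_+^a\otimes\cL_-^b$, and we define
$$S:=\bigoplus_{a\geq0}H^0(A,\cL_+^a),\qquad R:=\bigoplus_{a,b\geq0}H^0(A,\cN_{a,b}),$$
where $R$ is graded by $a+b$. Thus $R$ is the section ring of $\cO_X(1)$ on the $\bP^1$-bundle $X:=\bP(\cL_+\oplus\cL_-)$ over $A$.
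\end{definition}

The matrices of $\cL_\pm$ are
$$L_\pm=\begin{pmatrix}5&\pm1\\\pm1&7\end{pmatrix}.$$
Both have eigenvalues $\alpha:=6-\sqrt2$ and $\beta:=6+\sqrt2$. In particular $\cL_\pm$ and $\cO_X(1)$ are ample, and $h^0(\cL_\pm)=17$. Note that $4<\alpha<\beta<2\alpha$.

We first resolve the ideal sheaf $\cI_0$ of the origin of $A$, using two theta divisors on $B$ that meet exactly in the subgroup $\langle\tau\rangle$. Let $\Theta:=(\{0\}\times E)\cup(E\times\{t\})$. Its matrix is the identity.

\begin{lemma}\label{res}
There is an exact sequence
$$0\to\cE_2\to\cE_1\to\cI_0\to0,$$
where $\cE_1=\pi_*\cO_B(-\Theta)$ and $\cE_2$ is a line bundle with matrix $-2$.
\end{lemma}

\begin{proof}
The translate of $\Theta$ by $\tau$ is $\Theta'=(\{t\}\times E)\cup(E\times\{0\})$. It meets $\Theta$ transversally at $0$ and $\tau$, and nowhere else. The pullback to $B$ of the trace map $\cE_1\subseteq\pi_*\cO_B\to\cO_A$ is the sum of the inclusions
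$$\cO_B(-\Theta)\oplus\cO_B(-\Theta')\to\cO_B.$$
This map has image $\pi^*\cI_0$ and kernel $\cO_B(-\Theta-\Theta')$. The lemma follows because $\pi$ is faithfully flat.
\end{proof}

Let $\cL$ be one of $\cL_\pm$, with matrix $L$, and for $c=1,2$ put
$$T_c:=cL(L-c)^{-1}.$$
Then $0<T_1<T_2$. For a line bundle $\cN$ on $A$, consider the map
$$\mu_q(\cL,\cN):H^0(\cL)\otimes H^0(\cN)\to H^0(\cL^q\otimes\cN),\qquad s\otimes s'\mapsto s^qs',$$
where $q=1$ is allowed. The graded pieces of $S/\fm^{[q]}$ and $R/\fm^{[q]}$ will be computed from the cokernels of these maps.

\begin{proposition}\label{mult}
Let $\cN$ be ample with matrix $N$, and assume that the numbers
$$P_1:=\tfrac12\det(L-1)\det(N-qT_1),\qquad P_2:=\tfrac14\det(L-2)\det(N-qT_2)$$
are non-zero. Then
$$\dim\operatorname{coker}\mu_q(\cL,\cN)=\begin{cases}P_2-P_1&\text{if }N\not>qT_1\text{ and }N<qT_2,\\ P_2&\text{if }N>qT_1\text{ and }N<qT_2,\\ 0&\text{if }N>qT_1\text{ and }N\not<qT_2.\end{cases}$$
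\end{proposition}

\begin{proof}
Let $F$ denote the $q$th power Frobenius endomorphism of $E$, $B$ or $A$. Consider the flat homomorphism
$$\delta:A\times A\to A,\qquad\delta(y,x)=y-F(x),$$
and its kernel $\Gamma=\{(F(x),x)\}\simeq A$. The ample bundle $\cM:=\cL\boxtimes\cN$ restricts to $\cL^q\otimes\cN$ on $\Gamma$, and $\mu_q(\cL,\cN)$ is the restriction map on global sections. Hence its cokernel is $H^1(\cM\otimes\cI_\Gamma)$, and $H^i(\cM\otimes\cI_\Gamma)=0$ for $i\geq2$. Setting $\cK_c:=\cM\otimes\delta^*\cE_c$, we get from Lemma \ref{res} an exact sequence
\begin{equation}\label{seq}
0\to\cK_2\to\cK_1\to\cM\otimes\cI_\Gamma\to0.
\end{equation}

We claim that $\chi(\cK_c)=P_c$, and that the cohomology of $\cK_c$ is concentrated in the degree equal to the number of negative eigenvalues of $N-qT_c$. The base change of $\pi$ along $\delta$ is the isogeny
$$\pi':B\times A\to A\times A,\qquad(z,x)\mapsto(\pi(z)+F(x),x).$$
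So $\cK_1$ is the direct image under $\pi'$ of the line bundle $\cK_1':=\pi'^*\cM\otimes\mathrm{pr}_1^*\cO_B(-\Theta)$, and the two have the same cohomology. Pull back $\cK_1'$ by $1\times\pi$, which has degree $2$, and pull back $\cK_2$ by $\pi'\circ(1\times\pi)$, which has degree $4$. Since $F^\dagger F=q$, the resulting line bundles on $B\times B$ have matrices
$$\begin{pmatrix}L-c&LF\\F^\dagger L&qL+N\end{pmatrix},\qquad c=1,2.$$
Now let $n=\det(L-c)$, and pull back once more by the isogeny
$$(z,w)\mapsto\big(nz-n(L-c)^{-1}LFw,\ nw\big)$$
of degree $n^8$. As $L-L(L-c)^{-1}L=-T_c$, the matrix becomes
$$n^2\begin{pmatrix}L-c&0\\0&N-qT_c\end{pmatrix}.$$
This is a $4\times4$ integer matrix and $L-c>0$, so the claim follows.

In the first case of the statement, $H^0(\cK_1)=0$ and $H^1(\cK_2)=0$. Then $H^0(\cM\otimes\cI_\Gamma)=0$ by \eqref{seq}, and therefore
$$h^1(\cM\otimes\cI_\Gamma)=-\chi(\cM\otimes\cI_\Gamma)=P_2-P_1.$$
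In the other two cases $\cK_1$ has no higher cohomology, so $H^1(\cM\otimes\cI_\Gamma)\simeq H^2(\cK_2)$. This space has dimension $P_2$ if $N<qT_2$ and vanishes otherwise.
\end{proof}

The proposition says nothing when $N\not>qT_1$ and $N\not<qT_2$. The next lemma shows that this case does not arise for our rings. For real $x,y\geq0$ we put $N(x,y):=xL_++yL_-$.

\begin{lemma}\label{cover}
For all $x,y\geq0$ we have $N(x,y)>T_1$ or $N(x,y)<T_2$. If $x+y\geq1$, then $N(x,y)>T_2$.
\end{lemma}

\begin{proof}
Let $s=x+y$. Then $\alpha s\leq N(x,y)\leq\beta s$, while
$$T_1\leq\frac{\alpha}{\alpha-1},\qquad\frac{2\beta}{\beta-2}\leq T_2\leq\frac{2\alpha}{\alpha-2}.$$
So $N(x,y)>T_1$ if $s>1/(\alpha-1)$, and $N(x,y)<T_2$ if $s<2/(\beta-2)$. One of these conditions always holds, since $\beta<2\alpha$. Finally, $N(x,y)>T_2$ if $s>2/(\alpha-2)$, and $2/(\alpha-2)<1$.
\end{proof}

In particular, Proposition \ref{mult} shows that
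\begin{equation}\label{onto}
\mu_q(\cL_\pm,\cN_{a,b})\text{ is surjective whenever }a,b\geq0\text{ and }a+b\geq q.
\end{equation}

\begin{corollary}\label{rings}
The rings $S$ and $R$ are the homogeneous coordinate rings of projectively normal embeddings $A\subseteq\bP^{16}$ and $X\subseteq\bP^{33}$. They are $F$-pure normal domains with an isolated singularity.
\end{corollary}

\begin{proof}
By \eqref{onto} with $q=1$, both rings are generated in degree one. They are section rings of ample line bundles on smooth varieties, so only $F$-purity remains to be checked. Since $A$ is ordinary, the map $\cO_A\to F_*\cO_A$ splits for $q=p$. A splitting induces maps $H^0(\cN_{pa,pb})\to H^0(\cN_{a,b})$. Extended by zero in the other bidegrees, these split the Frobenius maps of $R$ and $S$.
\end{proof}

For the threefold, Proposition \ref{mult} leads to integrals over regions bounded by hyperbolas. For a real symmetric matrix $U$, put
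$$\Omega^+(U):=\{x,y\geq0:N(x,y)\not>U\},\qquad\Omega^-(U):=\{x,y\geq0:N(x,y)<U\},$$
and
$$W^\pm(U):=\iint_{\Omega^\pm(U)}\det(N(x,y)-U)\,dx\,dy.$$

\begin{lemma}\label{log}
Let $U=(u_{ij})$ be a positive semidefinite rational matrix such that $\kappa:=(7u_{11}-5u_{22})^2/140$ is non-zero. Then there are real algebraic numbers $\gamma$ and $\varepsilon>1$ with
$$W^+(U)=\gamma-\frac{\kappa^2}{8\sqrt{35}}\log\varepsilon.$$
If $U>0$, there are also real algebraic numbers $\gamma'$ and $\varepsilon'>1$ with
$$W^-(U)=\gamma'+\frac{\kappa^2}{8\sqrt{35}}\log\varepsilon'.$$
\end{lemma}

\begin{proof}
We use the coordinates
$$\xi=\sqrt{35}\,(x+y)-\frac{7u_{11}+5u_{22}}{2\sqrt{35}},\qquad\eta=x-y-u_{12},$$
and write $r=\sqrt{\eta^2+\kappa}$. Then $d\xi\,d\eta=2\sqrt{35}\,dx\,dy$ and $\det(N(x,y)-U)=\xi^2-r^2$. The condition $N(x,y)>U$ means $\xi>r$, and $N(x,y)<U$ means $\xi<-r$.

At $x=y=0$ we have $\xi<0<r$, and $\xi<-r$ if $U>0$. Along any ray from this point in the quadrant $x,y\geq0$, the functions $\xi\mp r$ increase strictly to infinity, because $|dr|\leq|d\eta|\leq d\xi/\sqrt{35}$. Hence $\Omega^\pm(U)$ is bounded. Its boundary consists of a segment of the $x$-axis, a segment of the $y$-axis, and an arc of the branch $\xi=\pm r$ lying over an interval $\eta_0\leq\eta\leq\eta_1$, where $\eta_0<-u_{12}<\eta_1$. The three vertices have algebraic coordinates.

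By Green's formula in the $(\xi,\eta)$-plane,
$$2\sqrt{35}\,W^\pm(U)=\oint\Big(\frac{\xi^3}{3}-(\eta^2+\kappa)\xi\Big)d\eta.$$
The two segments contribute algebraic numbers. The region lies on the side of the arc where $\xi$ is smaller, so the arc is traversed from $\eta_0$ to $\eta_1$. It contributes
$$\mp\frac23\int_{\eta_0}^{\eta_1}r^3\,d\eta=\mp\left[\frac{\eta(2\eta^2+5\kappa)r}{12}+\frac{\kappa^2}{4}\log(\eta+r)\right]_{\eta_0}^{\eta_1}.$$
Since $\eta+r$ is a positive and strictly increasing function of $\eta$, the lemma follows.
\end{proof}

Together with Corollary \ref{rings}, the following result proves Theorem \ref{main}.

\begin{theorem}
We have
$$\ehk(S)=\frac{721242+39304\sqrt2}{77763}$$
and
$$\ehk(R)=\gamma+\frac{2\cdot17^4}{35^{5/2}}\left(\frac{\log\varepsilon_1}{23^3}+\frac{\log\varepsilon_2}{7^3}\right),$$
where $\gamma$, $\varepsilon_1>1$ and $\varepsilon_2>1$ are real algebraic numbers independent of $p$. The number $\ehk(R)$ is transcendental.
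\end{theorem}

\begin{proof}
In both rings, $\fm^{[q]}$ is generated by the $q$th powers of the elements of degree one. Therefore
$$\ell(S/\fm^{[q]})=\sum_{0\leq a<q}h^0(\cL_+^a)+\sum_{a\geq0}\dim\operatorname{coker}\mu_q(\cL_+,\cL_+^a).$$
In the second sum put $x=a/q$. The numbers of Proposition \ref{mult} are then
$$P_1=17q^2(23x^2-10x+1),\qquad P_2=17q^2(7x^2-8x+2).$$
The conditions $xL_+>T_1$ and $xL_+<T_2$ read $x>x_1$ and $x<x_2$, where
$$x_1=\frac1{\alpha-1}=\frac{5+\sqrt2}{23}\quad<\quad x_2=\frac2{\beta-2}=\frac{4-\sqrt2}{7}.$$
The proposition applies to every $a>0$, and the term $a=0$ is $O(q^2)$. Dividing by $q^3$ and passing to the limit, we get
\begin{align*}
\frac{\ehk(S)}{17}&=\frac13+\int_0^{x_2}(7x^2-8x+2)\,dx-\int_0^{x_1}(23x^2-10x+1)\,dx\\
&=\frac13+\frac{40+4\sqrt2}{147}-\frac{95-4\sqrt2}{1587},
\end{align*}
which is the first formula.

Now consider the piece of $R/\fm^{[q]}$ of bidegree $(a,b)$. If $a,b<q$, it is $H^0(\cN_{a,b})$. If $a\geq q>b$, it is the cokernel of $\mu_q(\cL_+,\cN_{a-q,b})$, and symmetrically if $b\geq q>a$. If $a,b\geq q$, it vanishes by \eqref{onto}. Using \eqref{onto} once more, we obtain
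$$\ell(R/\fm^{[q]})=\sum_{0\leq a,b<q}h^0(\cN_{a,b})+\sum_{\pm}\ \sum_{\substack{a,b\geq0\\a+b<q}}\dim\operatorname{coker}\mu_q(\cL_\pm,\cN_{a,b}).$$
Every term is $O(q^2)$. By Lemma \ref{cover}, Proposition \ref{mult} computes all the cokernels except those with $(a,b)=(0,0)$ or $P_1P_2=0$. There are $O(q)$ such pairs, because for fixed $a$ both $P_1$ and $P_2$ have degree exactly two in $b$. So these pairs do not affect the limit.

Since $P_1$ and $P_2$ are homogeneous of degree two in $(a,b,q)$, dividing by $q^4$ turns the sums into Riemann sums. The first one tends to
$$\iint_{[0,1]^2}\tfrac12\big(35(x+y)^2-(x-y)^2\big)\,dx\,dy=\frac{61}{3}.$$
The sums for $\cL_+$ and $\cL_-$ have the same limit, as conjugation by $\operatorname{diag}(1,-1)$ exchanges $L_+$ and $L_-$. For $L=L_+$ we have $\det(L-1)=23$, $\det(L-2)=14$ and
$$T_1=\frac1{23}\begin{pmatrix}29&-1\\-1&27\end{pmatrix},\qquad T_2=\frac17\begin{pmatrix}24&-2\\-2&20\end{pmatrix}.$$
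Moreover $\Omega^+(T_1)\subseteq\Omega^-(T_2)$ by Lemma \ref{cover}. It follows that
$$\ehk(R)=\frac{61}{3}+7\,W^-(T_2)-23\,W^+(T_1).$$
The values of $\kappa$ for $T_1$ and $T_2$ are $34^2/(35\cdot23^2)$ and $34^2/(35\cdot7^2)$, so Lemma \ref{log} gives the second formula.

Finally, $\ehk(R)-\gamma$ is a non-zero algebraic multiple of the logarithm of $\varepsilon_1^{7^3}\varepsilon_2^{23^3}$, which is an algebraic number greater than $1$. By the Hermite--Lindemann theorem, such a logarithm is transcendental.
\end{proof}

\begin{remark}
Adjoining a variable does not change the Hilbert--Kunz multiplicity. Hence standard graded normal domains over $\bF_p$ have irrational multiplicities in every dimension at least three, and transcendental ones in every dimension at least four.
\end{remark}

\section{A second method, for hypersurfaces}

To obtain a hypersurface of dimension four we need a primary ideal of $R$ with only five generators. We start with two forms that have a common factor, and add three parameters of large degree. The passage from local cohomology of Frobenius powers to primary ideals follows \cite{B2} and \cite{V}, and the final passage to a subring is the one used in \cite[Remark 6.5]{Ab}.

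We need a graded form of the length formula for generalized Cohen--Macaulay modules \cite{CST}. We include the proof, since the bounds on the degrees matter.

\begin{lemma}\label{gcm}
Let $M$ be a finitely generated graded $R$-module of dimension $d\geq1$ such that $H^i_\fm(M)$ is concentrated in degrees $[0,w]$ for all $i<d$. Let $g_1,\ldots,g_d$ be a homogeneous system of parameters for $M$ with $\deg g_j>w+\sum_{i<j}\deg g_i$ for all $j$. Then
$$\ell(M/(g_1,\ldots,g_d)M)=\deg(M)\prod_{j=1}^d\deg g_j+\sum_{i=0}^{d-1}\binom{d-1}{i}\ell(H^i_\fm(M)).$$
\end{lemma}

\begin{proof}
The modules $H^i_\fm(M)$ with $i<d$ have finite length, so every associated prime of $M$ other than $\fm$ has dimension $d$. Thus $g:=g_1$ is a non-zero divisor on $\overline M:=M/H^0_\fm(M)$. For degree reasons $g$ kills $H^0_\fm(M)$, and we have an exact sequence
$$0\to\overline M(-\deg g)\xrightarrow{\ g\ }M\to M/gM\to0.$$
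Again for degree reasons, the first map induces zero on $H^i_\fm$ for $i<d$.

If $d=1$, then $gM\cap H^0_\fm(M)=0$ and $\ell(\overline M/g\overline M)=\deg(M)\deg g$, which gives the formula. If $d\geq2$, we get exact sequences
$$0\to H^i_\fm(M)\to H^i_\fm(M/gM)\to H^{i+1}_\fm(M)(-\deg g)\to0,\qquad i<d-1.$$
So $M/gM$ satisfies the hypotheses with $w+\deg g$ in place of $w$, and its degree is $\deg(M)\deg g$. We conclude by induction and Pascal's rule.
\end{proof}

Let $\cG:=\cO_A(2D_1)$, whose matrix is $G=\operatorname{diag}(4,0)$. We also write $\cG$ for its pullback to $X$. It comes from a bundle of degree two on $E/\langle t\rangle$, so it has two sections $s_1,s_2$ without common zeros. Let $h$ be a non-zero section of $\cL_+\otimes\cG^{-1}=\cO_A(3D_2+D_+)$, and put
$$f_i:=hs_i\in H^0(\cL_+)\subseteq R_1,\qquad I_q:=(f_1^q,f_2^q),\qquad M_q:=R/I_q.$$
On $X$, the forms $f_1,f_2$ generate the ideal of a non-zero effective divisor $D$ with $\cO_X(D)\simeq\cO_X(1)\otimes\cG^{-1}$, and we have exact sequences
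\begin{equation}\label{pencil}
0\to\cG^{-q}(-q)\to\cO_X(-q)^{\oplus2}\to\cO_X(-qD)\simeq\cG^q(-q)\to0.
\end{equation}
In particular $M_q$ has dimension three and degree $q\deg D$. We set
$$\Lambda_q:=\sum_{a,b\geq0}h^1(A,\cN_{a,b}\otimes\cG^{-q}).$$

\begin{lemma}\label{loc}
We have $\lim\Lambda_q/q^4=-\frac12W^+(G)$. For $i=0,1,2$ the modules $H^i_\fm(M_q)$ are concentrated in degrees $[0,2q]$, and up to errors $O(q^3)$ their lengths are $\Lambda_q$, $0$ and $\Lambda_q$ respectively.
\end{lemma}

\begin{proof}
If $a+b\geq q$, then $N(a,b)\geq\alpha q>qG$, so only pairs with $a+b<q$ contribute to $\Lambda_q$. Each contributes $O(q^2)$ by Riemann--Roch, because the corresponding $h^0$ and $h^2$ are at most $h^0(\cN_{a,b})$ and $h^0(\cG^q)$. We may therefore discard the $O(q)$ pairs with $\det(N(a,b)-qG)=0$. For the remaining pairs, the lower right entry of $N(a,b)-qG$ is positive, so this matrix is positive definite or indefinite. Accordingly $h^1$ is $0$ or $-\frac12\det(N(a,b)-qG)$. This proves the first assertion.

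For a line bundle $\mathcal{F}$ on $A$, the projective bundle formula gives
$$H^i(X,\mathcal{F}(j))=\bigoplus_{\substack{a,b\geq0\\a+b=j}}H^i(A,\mathcal{F}\otimes\cN_{a,b})\ \oplus\bigoplus_{\substack{a,b\geq1\\a+b=-j}}H^{i-1}(A,\mathcal{F}\otimes\cN_{a,b}^{-1}).$$
The ring $R$ has depth at least two. Taking $\mathcal{F}=\cO_A$, we see that $H^2_\fm(R)$ and $H^3_\fm(R)$ have finite length and lie in degree $0$.

By \eqref{pencil}, the module $H^0_\fm(M_q)=H^1_\fm(I_q)$ is the kernel of
$$\bigoplus_nH^1(X,\cG^{-q}(n-q))\to\bigoplus_nH^1(X,\cO_X(n-q))^{\oplus2}.$$
The source has length $\Lambda_q$ and lies in degrees $[q,2q]$. The length of the target does not depend on $q$. This settles the case $i=0$.

Next, $H^1_\fm(M_q)$ embeds in $H^2_\fm(I_q)=\bigoplus_nH^1(X,\cG^q(n-q))$. For $(a,b)\neq(0,0)$ the bundle $\cG^q\otimes\cN_{a,b}$ is ample, and $\cG^q\otimes\cN_{a,b}^{-1}$ is not nef and so has no sections. Hence $H^2_\fm(I_q)=H^1(A,\cG^q)$, which lies in degree $q$ and has length $O(q^2)$.

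Finally, we have the exact sequence
$$H^2_\fm(R)\to H^2_\fm(M_q)\to H^3_\fm(I_q)\to H^3_\fm(R),$$
in which
$$H^3_\fm(I_q)=\bigoplus_nH^2(X,\cG^q(n-q))=\bigoplus_{a,b\geq1}H^1(A,\cG^q\otimes\cN_{a,b}^{-1}).$$
The summand indexed by $(a,b)$ lies in degree $q-a-b$ and is dual to $H^1(A,\cN_{a,b}\otimes\cG^{-q})$. So this module lies in degrees $[0,q]$ and has length $\Lambda_q+O(q^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
Choose a homogeneous system of parameters $g_1,g_2,g_3\in R$ for $M_1$, of degrees $n_1,n_2,n_3$. Replacing the $g_j$ with powers, we may assume that $n_j>2+\sum_{i<j}n_i$. The ideal $J:=(f_1,f_2,g_1,g_2,g_3)$ is $\fm$-primary. By Lemma \ref{loc}, we can apply Lemma \ref{gcm} to $M_q$ and $g_1^q,g_2^q,g_3^q$ with $w=2q$. This gives
$$\ell(R/J^{[q]})=q^4n_1n_2n_3\deg D+2\Lambda_q+O(q^3),$$
and so
$$\ehk(J)=n_1n_2n_3\deg D-W^+(G).$$
For the matrix $G$ we have $\kappa=28/5\neq0$. Hence $\ehk(J)$ is transcendental, by Lemma \ref{log} and the Hermite--Lindemann theorem.

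Let $R':=\bF_p[f_1,f_2,g_1,g_2,g_3]\subseteq R$. As $R/J$ has finite length, $R$ is a finite $R'$-module, say of rank $\rho$. Thus $R'$ is a graded domain of dimension four with five homogeneous generators, and it has the form $\bF_p[x_1,\ldots,x_5]/(\Phi)$ with $\Phi$ irreducible and weighted homogeneous. Its homogeneous maximal ideal generates $J$ in $R$, and the two rings have the same residue field. The formula for finite extensions \cite[Theorem 2.7]{WY} then gives $\ehk(J)=\rho\cdot\ehk(R')$, so $\ehk(R')$ is transcendental.
\end{proof}

We close with two points that our methods do not decide. The rings of Theorem \ref{main} are not Cohen--Macaulay, since $H^1(A,\cO_A)\neq0$. Moreover, the logarithms arise from integrating over two degrees, which requires a threefold.

\begin{question}
Is $\ehk(Y)$ algebraic for every smooth projective surface $Y$ over a finite field? Is it rational when $Y$ is a smooth surface in $\bP^3$?
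\end{question}

\end{document}
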